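\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rm}{Remark}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\CP{{\mathbb{CP}}}
\def\CH{{\mathcal H}}
\def\CR{{\mathcal R}}

\begin{document}

\title{Band moves and Scharlemann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ``Scharlemann manifolds'' obtained by surgering $S^1\times Y$ along a loop which normally generates $\pi_1(Y)$. We show that they are standard for meridians in all Dehn surgeries on knots, for all loops of tunnel number one, and for every such loop when $\pi_1(Y)$ is finite or virtually solvable. The same argument shows that Boyle's turned $1$-twist-spun tori in $S^4$ are smoothly unknotted.
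\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $Y$ be a closed oriented $3$-manifold, and $\gamma\subset Y$ a knot which normally generates $\pi_1(Y)$. Surgering $\gamma$ in $S^1\times Y$, with either of its two framings, gives a {\it Scharlemann manifold}
$$M(Y,\gamma)=(S^1\times Y-\gamma\times D^3)\cup (D^2\times S^2).$$
We call it {\it standard} if it is diffeomorphic to $S^1\times S^3\#(S^2\times S^2)$ in the spin case, and to $S^1\times S^3\#\CP^2\#\overline{\CP}{}^2$ otherwise.

These manifolds were introduced in \cite{s} for the Poincar\'e sphere. Akbulut \cite{a1} showed that the one given by the meridian of the trefoil is standard. This was extended to the meridian of any knot $K\subset S^3$, by Akbulut \cite{a3} for $\pm1$ surgery on $K$ and by Tange \cite{t} for integer surgeries. Tange also examined the other normal generators for the Poincar\'e sphere. Five spin cases are left as a question at the end of the arXiv version of \cite{t}.

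Here we show (Theorem \ref{main}) that $M(Y,\gamma)$ is standard, with both framings, in each of the following cases:
\begin{itemize}
\item $\gamma$ is the meridian in any Dehn surgery on a knot in $S^3$ or a lens space;
\item $\gamma$ is homotopic to a knot of tunnel number one;
\item $\gamma$ is a power of a fiber in a Seifert space over $S^2$ with three exceptional fibers;
\item $\pi_1(Y)$ is finite, or more generally virtually solvable, and $\gamma$ is arbitrary.
\end{itemize}
The first case contains the theorem of \cite{a3}, and the last answers Tange's question. The third covers all Brieskorn spheres $\Sigma(p,q,r)$, infinitely many of which are not surgery on any knot in $S^3$ \cite{hkl}. We do not use the results of \cite{a1,a3,t}. We do not settle the question for all pairs $(Y,\gamma)$; see Remark \ref{rest}.

All four cases come from one principle (Theorem \ref{inv}): to prove that $M(Y,\gamma)$ is standard, one may repeatedly homotope $\gamma$ and perform {\it arbitrary} Dehn surgeries on it. There is a parity obstacle to this, which we remove by showing that homotopic knots generating $H_1(Y)$ are related by two simple moves on bands. A by-product is that the turned $1$-twist-spun tori of Boyle \cite{b} are smoothly unknotted (Corollary \ref{boyle}). They were known to be topologically unknotted by Juh\'asz and Powell \cite{jp}, who left the smooth question open; see also \cite{akh}.

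\section{A review of circle surgery}

All manifolds and maps are smooth, and $3$-manifolds are compact and oriented. We count $S^3$ and $S^1\times S^2$ as lens spaces. For a framed knot $\gamma$ in the interior of a $3$-manifold $N$, let $M(N,\gamma)$ be the result of surgering $0\times\gamma\subset S^1\times N$. Homotopic circles in a $4$-manifold are isotopic, and $\pi_1SO(3)=\Z/2$. So $M(N,\gamma)$ is unchanged by a homotopy of $\gamma$ carrying the framing along, and by an even change of framing. The next two lemmas are well known in other forms (cf.\ \cite{m}).

\begin{Lem}\label{double}
Let $W=N\times[0,1]\cup h^2$ be the trace of the surgery on $\gamma$, a cobordism from $N$ to $N'$, and let $\gamma'\subset N'$ be the framed belt circle. Then $M(N,\gamma)$ is the double $W\cup -W$ along $N\sqcup N'$. In particular $M(N,\gamma)\cong M(N',\gamma')$.
\end{Lem}

\begin{proof}
Double $W$ along $N'$ first. The two handles form a $D^2\times S^2$, and the result is $N\times[-1,1]$ surgered along $\gamma$. Now glue the two ends. The last claim follows by turning $W$ upside down.
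\end{proof}

Let $E$ be a $3$-manifold with torus boundary, and $E(a)$ its Dehn filling along a slope $a$. For a basis $(a,b)$ of $H_1(\partial E)$, let $M(E;a,b)$ be $S^1\times E(a)$ surgered along the core of the filling, framed by $b$.

\begin{Lem}\label{three}
$M(E;a,b)$ depends only on $E$ and the class $\nu=a+b\in H_1(\partial E;\Z/2)$.
\end{Lem}

\begin{proof}
It is unchanged by changing signs, by $b\mapsto b+2a$, and (Lemma \ref{double}) by exchanging $a$ and $b$. By the Euclidean algorithm with even quotients, these operations connect any two bases with the same $\nu$.
\end{proof}

So $E$ has three manifolds $M_\nu(E)$, one for each $\nu\neq0$. Suppose $E$ is the exterior of a knot $K\subset Y$, with meridian $\mu$ and a longitude $\lambda$. Then $M_\lambda(E)$ and $M_{\lambda+\mu}(E)$ are the two manifolds $M(Y,K)$, and this pair depends only on the homotopy class of $K$. The obstacle mentioned in the introduction is the third manifold $M_\mu(E)$.

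To describe it, let $m$ be a meridian of $K$ in the interior of $E$, with framing $n$ relative to the meridian disk, and put
$$X_n(K)=M(E,m).$$
In $E(\lambda)$ the core is isotopic to $m$, and the framing $\lambda+\mu$ corresponds to odd $n$. Hence
\begin{equation}\label{third}
M_\mu(E)=M(E;\lambda,\lambda+\mu)=X_1(K)\cup (S^1\times V),
\end{equation}
where $V$ is a solid torus with meridian $\lambda$. This holds for every longitude $\lambda$.

\section{Band moves}

A {\it band} on a knot $K\subset Y$ is an embedded rectangle $B=[0,1]\times[-1,1]$ which meets $K$ exactly in its long sides $[0,1]\times\{\pm1\}$. The {\it band moves} are:
\begin{itemize}
\item[(i)] insert two full twists in $B$ (this is the classical $4$-move);
\item[(ii)] change a crossing of $B$ with itself (this changes four crossings of $K$).
\end{itemize}
We write $K\sim K'$, and say the knots are {\it band equivalent}, if they are related by band moves and isotopies. Band equivalent knots are homotopic.

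The proof of the next theorem combines two earlier ideas. One is that a $0$-framed $2$-handle undoes knot surgery, as in the stabilization theorems of \cite{a2,au}. The other is Tange's use of two vanishing cycles of opposite signs \cite{t}.

\begin{Thm}\label{band}
If $K\sim K'$, then for every $n$ there is a diffeomorphism $X_n(K)\to X_n(K')$. On the boundary it has the form $id_{S^1}\times\psi$, where $\psi$ takes meridian to meridian.
\end{Thm}

\begin{proof}
It suffices to treat one move on a band $B$. Replace the long sides of $B$ in $K$ by its short sides, and let $R$ be a thin neighborhood of the resulting link. Let $U=D^2\times[0,1]$ be a $1$-handle attached to $R$ which thickens the rest of $B$. Then $K$ lies in $H=R\cup U$, and the move changes only the embedding of $U$ in $N_0=Y-\operatorname{int}R$, keeping its feet fixed. Put $N=Y-\operatorname{int}H$, and let $H_K$ be the exterior of $K$ in $H$. Then
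$$X_n(K)=(S^1\times N)\cup Z,\qquad Z=M(H_K,m).$$

The cocore $\Delta=D^2\times\{\frac12\}$ of $U$ meets $K$ twice. So it contains a pair of pants $P\subset H_K$ bounded by $\partial\Delta$ and two meridians $\ell_1,\ell_2$. By Lemma \ref{double}, $Z=W\cup-W$, and $H_K$ is one of the hypersurfaces along which the halves are glued. Each $\ell_i$ is isotopic to $m$ in $H_K$. Hence $\ell_1$ bounds a disk $D_1\subset W$, made of the trace of the isotopy and the core of the $2$-handle. Likewise $\ell_2$ bounds a disk $D_2\subset -W$. Relative to the framing given by the normal vector of $\Delta$, these disks have normal Euler numbers $\pm n$ and $\mp n$. Therefore
$$D=P\cup D_1\cup D_2$$
is a properly embedded disk in $Z$, whose normal framing is the product framing of $0\times\partial\Delta\subset S^1\times\partial H$.

Write $S^1$ as a union of two arcs $I_0\cup I_1$, with $0$ inside $I_0$. Adding a tubular neighborhood $\nu D$ to $S^1\times N$ attaches a $2$-handle along $0\times\partial\Delta$ with the product framing. Adding $I_0\times U$ does exactly the same. So, taking closures,
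$$X_n(K)=\big(S^1\times N_0-I_1\times U\big)\cup\big(Z-\nu D\big).$$
The second piece does not depend on how $U$ is embedded, and the gluing is determined by the parametrization of $U$. The first piece is the complement of a tubular neighborhood of a framed {\it arc} in the $4$-manifold $S^1\times N_0$, namely the core of $U$.

Move (ii) changes this framed arc by an isotopy, since one can push one strand in the $S^1$ direction. Move (i) changes its framing by an element which is trivial in $\pi_1SO(3)$. In both cases isotopy extension gives a diffeomorphism of $S^1\times N_0$, fixed on the boundary, which matches the two parametrized copies of $I_1\times U$. Extend it by the identity of $Z-\nu D$, which contains $\partial X_n(K)$.
\end{proof}

\section{Proving homotopic knots are band equivalent}

\begin{Thm}\label{homotopy}
If $K\subset Y$ generates $H_1(Y;\Z)$, then every knot homotopic to $K$ is band equivalent to $K$.
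\end{Thm}

We use Habiro's claspers \cite{h}. A {\it simple tree} of degree $j$ is a tree clasper with $j+1$ disk-leaves, each meeting $K$ once. Surgery on it is a {\it $C_j$-move}. A $C_1$-move is a crossing change, that is, a finger of $K$ clasping another strand. A $C_2$-move is a $\Delta$-move. The $C_3$-moves generate the same equivalence as the {\it clasp-pass move}, which passes one clasping finger through another. We also need the following two facts.

\begin{itemize}
\item[(C1)] (\cite[Theorems 4.3 and 4.7]{h}) Let $F_j$ be the abelian group generated by homotopy classes of simple trees of degree $j$, with the relation that a half twist in an edge reverses the sign. In a homotopy the leaves slide along $K$, and the edges may cross $K$ and each other. Represent $a\in F_j$ by disjoint trees, and let $K^a$ be the result of surgery on them. Then the $C_{j+1}$-equivalence class of $K^a$ depends only on $a$.
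\item[(C2)] (The zip construction, \cite[\S3]{h}) Suppose the disk-leaves of a tree of degree $j$ meet $K$ several times. Inside a neighborhood of the tree, surgery on it is $C_{j+1}$-equivalent to surgery on parallel simple trees, one for each choice of an intersection point in every leaf.
\end{itemize}

We show in turn that $C_3$-, $C_2$- and $C_1$-moves are band equivalences. The first step rests on a relation of Engel type; compare \cite{fk} for a different use of such relations.

\begin{Lem}\label{clasp}
A clasp-pass move on a knot generating $H_1(Y;\Z)$ is a band equivalence.
\end{Lem}

\begin{proof}
{\it Step 1: Fingers.} Let $K$ be any knot, and $\tau$ an arc meeting $K$ only in its endpoints. Push a finger of $K$ along $\tau$ and clasp it with $K$ at the other end, and call the result $K_\tau$. Reversing the clasp is a $4$-move. It has the same effect as adding a half twist to the finger, by the identity $r-\frac12=(r-1)+\frac12$ between rational tangles. So the band class of $K_\tau$ depends neither on the clasp nor on the twisting. The finger is a band on $K_\tau$, so by move (ii) this class depends only on the homotopy class of $\tau$ in the complement of $K$.

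Fix the endpoints, and identify these homotopy classes with the elements of $\Gamma=\pi_1(Y-K)$. The set
$$\CR=\{\,r\in\Gamma \;:\; K_{grh}\sim K_{gh}\text{ for all } g,h\in\Gamma\,\}$$
is a normal subgroup of $\Gamma$.

Suppose $K^1$ is obtained from $K$ by a move (ii). The move is supported in a neighborhood $\CH$ of the band and of the arc along which the crossing is changed. Take $\CH$ away from the fixed endpoints. We claim:
\begin{itemize}
\item[$(*)$] {\it a loop $r$ in $Y-(K\cup\CH)$ which is null-homotopic in $Y-K^1$ lies in $\CR$.}
\end{itemize}
Indeed, $K\cup\CH$ is a thickened graph containing $K$, so $g$ and $h$ can be pushed off $\CH$. Then $K_{grh}\sim K^1_{grh}\sim K^1_{gh}\sim K_{gh}$.

\smallskip
{\it Step 2: Two relations.} Write $x^g=g^{-1}xg$. Let $\mu$ be a meridian, and put $c_h=\mu\,(\mu^{-1})^h$. We claim that in $\bar\Gamma=\Gamma/\CR$, for all $g,h$ and $c=c_h$,
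\begin{equation}\label{rel}
[\,c,\;c^g\,]=1,\qquad [\,\mu,\;c^{g^{-1}}c^{g}\,]=1.
\end{equation}
Thicken an arc from $K$ to $K$ in the class $h$ to a rectangle, with a half twist if necessary. This gives a band which is encircled by $c$, and one of whose sides has meridian $\mu$. By an isotopy, drag part of the band along a loop $g$ until it crosses under the beginning of the band. Let $B$ be the portion of the band which ends just after this crossing. Let $K^1$ be the result of changing the crossing.

Take the base point above the crossing, so that $g$ follows $B$ from its first passage to its second. Let $c'$ be the loop around $B$ just after the first passage, and $d$ the loop around $B$ just before the second. Let $\mu'$ be the meridian of the same side as $\mu$, just beyond the end of $B$. All these loops avoid $\CH$. With $\epsilon=\pm1$ the sign of the crossing, the Wirtinger relations give
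$$\begin{array}{llll}
\text{in }\pi_1(Y-K): & c'=c, & \mu'=\mu^{g c^{\epsilon}}, & d=c^g;\\[3pt]
\text{in }\pi_1(Y-K^1): & c'=c^{d^{-\epsilon}}, & \mu'=\mu^{d^{-\epsilon}g}. &
\end{array}$$
By $(*)$ both rows hold in $\bar\Gamma$. Thus $c$ commutes with $c^g$, and $\mu$ commutes with $gc^\epsilon g^{-1}d^{\epsilon}$. This is \eqref{rel}.

\smallskip
{\it Step 3: Meridians commute in $\bar\Gamma$.} From now on assume that $K$ generates $H_1(Y)$. Then $\mu$ and a longitude $\lambda$ generate the abelianization of $\bar\Gamma$. Let $J\subset\bar\Gamma$ be the subgroup generated by all the $c_h$. The identity $c_{hh'}=c_{h'}\,c_h^{h'}$ shows that $J$ is normal. It also shows that $J$ is the normal closure of finitely many $c_h$, since $\bar\Gamma$ is finitely generated. Each $c_h$ has abelian normal closure by \eqref{rel}. So $J$ is nilpotent by Fitting's theorem.

Regard $J^{ab}$ as a right $\bar\Gamma$-module. By the same identity, $h\mapsto c_h$ is a homomorphism from $\bar\Gamma$ onto the coinvariants of $J^{ab}$. It kills $\mu$ and $\lambda$, so the coinvariants vanish. Now consider the quotient module
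$$Q=J^{ab}\Big/\sum_{g}J^{ab}(g+g^{-1}).$$
Taking $g=1$ shows that $Q$ is an $\F_2$-vector space, and then every $g^2$ acts trivially on it. So $\bar\Gamma$ acts on $Q$ through a finite $2$-group, whose augmentation ideal over $\F_2$ is nilpotent. As $Q$ has no coinvariants, $Q=0$.

By the second relation in \eqref{rel}, the centralizer of $\mu$ in $J$ therefore maps onto $J^{ab}$. Since $J$ is nilpotent, this centralizer is all of $J$. Hence $\mu$ commutes with all its conjugates.

\smallskip
{\it Step 4.} Given a clasp-pass move, retract the first finger, so that the knot has the form $K_\tau$. Here $K$ is homotopic to the given knot, so it generates $H_1(Y)$. The move changes $\tau$ by a loop around the second finger. The two sides of that finger are joined at its tip around another strand, so this loop is a commutator of two meridians of $K$. By Step 3 it lies in $\CR$.
\end{proof}

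The remaining two steps use the following piece of algebra. Let $G$ be a group whose abelianization is generated by $k\in G$. Put $\Omega=G/\langle k\rangle$, and let $o\in\Omega$ be the trivial coset. Let $I\subset\F_2[\Omega]$ be the span of the elements $x+y$ with $x,y\in\Omega$.

\begin{Lem}\label{form}
Let $\beta$ be a symmetric bilinear map from $\F_2[\Omega]$ to an $\F_2$-vector space. Suppose that $\beta(ku,kv)=\beta(u,v)$ for all $u,v$, and that $\beta(x+y,\,gx+gy)=0$ for all $x,y\in\Omega$ and $g\in G$. Then $\beta$ vanishes on $I\times I$.
\end{Lem}

\begin{proof}
Apply the last hypothesis to $u=o+x$, $v=o+y$ and $u+v$. This gives $\beta(u,gv)=\beta(gu,v)$, which then holds for all $u,v\in I$. So the radical of $\beta|_I$ is $G$-invariant; let $\bar I$ be the quotient of $I$ by it. We have
$$\beta(u,ghv)=\beta(hgu,v)=\beta(u,hgv),\qquad \beta(u,k^2v)=\beta(ku,kv)=\beta(u,v).$$
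So $G$ acts on $\bar I$ through its abelianization, hence by powers of $k$, and $k^2$ acts trivially. The map $g\mapsto o+go$ is a homomorphism from $G$ onto the coinvariants of $I$. It kills $k$, so the coinvariants vanish. Therefore $\bar I=(k-1)\bar I=(k-1)^2\bar I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
Let $j=2$ or $1$, and suppose that $C_{j+1}$-moves on knots generating $H_1(Y)$ are band equivalences. For $j=2$ this is Lemma \ref{clasp}. We prove the same for $C_j$-moves. The case $j=1$ is then the theorem.

By (C1) the band class of $K^a$ is well defined for $a\in F_j$, and
$$A=\{\,a\in F_j\;:\;K^{a+b}\sim K^b\text{ for all }b\in F_j\,\}$$
is a subgroup. We must show that $A=F_j$. Suppose the surgery on $a$ can be undone by band moves and $C_{j+1}$-moves, all inside a thickened graph which does not contain the whole of $K$. Then $a\in A$, because $b$ can be homotoped off that region. We use this three times.

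First, $2F_j\subset A$. For $j=1$, two parallel trees make a $4$-move. For $j=2$, up to homotopy and sign, a tree inserts the pure braid $[A_{12},A_{13}]$ into three strands. Modulo $4$-moves the generators $A_{12},A_{13},A_{23}$ are involutions. Their product $\zeta$ is central, so $w=[A_{12},A_{13}]=(A_{12}A_{13})^2=\zeta^2$ is central. Conjugation by $A_{12}$ inverts $w$, so $w^2=1$.

Let $G=\pi_1(Y)$ and $k=[K]$. Then $\Omega$ is the set of components of the preimage of $K$ in the universal cover. A lift of a simple tree meets components $x_0,\dots,x_j\in\Omega$. This tuple, up to the action of $G$, determines the tree up to homotopy and half twists. So its class
$$T(x_0,\dots,x_j)\in F_j/A$$
is a symmetric $G$-invariant function of the tuple. Extend $T$ multilinearly to $\F_2[\Omega]$.

Second, $T(o,\dots,o)=0$. Indeed, this class is represented by a tree in a small ball which makes a kink ($j=1$) or ties a trefoil ($j=2$), and a $4$-move unties a trefoil.

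Third, for all $x,y,z\in\Omega$ and $g\in G$,
\begin{equation}\label{key}
T(x+y,\,gx+gy)=0\quad(j=1),\qquad T(x+y,\,gx+gy,\,z)=0\quad(j=2).
\end{equation}
To see this, take a band $B$ with a lift whose sides lie on $x$ and $y$. Take two parallel disks transverse to $B$, each meeting $K$ in the two sides of $B$. Use them as leaves of a tree, choosing the edges so that the lifted leaves meet $x,y$ and $gx,gy$. When $j=2$, put the third leaf on $K$ outside $B$, so that its lift meets $z$. For $j=1$, surgery on this tree is a move (ii). For $j=2$, it is a $\Delta$-move among two passages of $B$ and one other strand. A $\Delta$-move can be done by two crossing changes between any two chosen strands, so this is a pair of moves (ii). Now (C2) gives \eqref{key}.

Let $j=2$. Putting $g=1$ and $y=z$ in \eqref{key} gives $T(x,x,z)=T(z,z,z)=0$. Lemma \ref{form} applies to $\beta(u,v)=T(u,v,o)$, because $k$ fixes $o$. So
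$$T(x,y,o)=T(o+x,\,o+y,\,o)=0.$$
Since $G$ is transitive on $\Omega$, we get $T=0$.

Let $j=1$. Lemma \ref{form} with $\beta=T$ gives $T(x,y)=T(o,x)+T(o,y)$. By invariance, $g\mapsto T(o,go)$ is then a homomorphism. It kills $k$, so it vanishes, and again $T=0$.
\end{proof}

We now recall Boyle's tori \cite{b}. Let $\rho_\theta$ be the rotation of $S^3$ about a great circle $O$. Let $K$ agree with $O$ outside a small invariant ball, and choose a point $\infty$ off $O$ and off the ball. Surgering $S^1\times\infty\subset S^1\times S^3$ gives $S^4$ for either framing. In these two copies of $S^4$ the torus $\bigcup_\theta\{\theta\}\times\rho_\theta K$ becomes the {\it $1$-twist-spun torus} of $K$ and the {\it turned $1$-twist-spun torus} of $K$.

\begin{Cor}\label{boyle}
For every knot $K\subset S^3$, the turned $1$-twist-spun torus of $K$ is smoothly unknotted in $S^4$.
\end{Cor}

\begin{proof}
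We treat both framings at once. Let $t$ be the class of the $S^1$ factor. Pull back by $(\theta,x)\mapsto(\theta,\rho_\theta x)$. The torus becomes $S^1\times K$, and the surgery circle has class $t-\mu$ in $S^1\times E$. Choose $\phi:E\to S^1$ of degree one on $\mu$. The diffeomorphism $(\theta,x)\mapsto(\theta+\phi(x),x)$ of $S^1\times E$ takes $t-\mu$ to $-\mu$. So the exterior of the torus is $X_n(K)$ with $n=0$ or $1$, and the meridian of the torus is $\mu+t$.

By Theorems \ref{band} and \ref{homotopy} there is a diffeomorphism $X_n(K)\to X_n(O)$. With $O$ suitably oriented it preserves $\mu+t$, so it extends over $T^2\times D^2$. It thus carries our torus to one of the two tori of $O$. Both of these are $S^1\times O$, which bounds a solid torus missing $S^1\times\infty$.
\end{proof}

\section{Proving $M(Y,\gamma)$ is standard}

Call two pairs $(Y,\gamma)$ {\it equivalent} if they are related by diffeomorphisms and the following two operations:
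\begin{itemize}
\item homotope $\gamma$ in $Y$;
\item perform any Dehn surgery on $\gamma$, and replace $\gamma$ by the core of the surgery.
\end{itemize}
Both preserve the quotient of $\pi_1(Y)$ by the normal closure of $\gamma$. Call a pair {\it trivial} if it is equivalent to one whose exterior is a solid torus.

\begin{Thm}\label{inv}
Suppose $\gamma$ normally generates $\pi_1(Y)$, and let $E$ be its exterior. The unordered triple of diffeomorphism types $M_\nu(E)$ depends only on the equivalence class of $(Y,\gamma)$. If the pair is trivial, all three are standard. In particular both manifolds $M(Y,\gamma)$ are then standard.
\end{Thm}

\begin{proof}
Dehn surgery does not change $E$. A homotopy preserves the pair of manifolds $M(Y,\gamma)$. It preserves the third manifold by \eqref{third} and Theorems \ref{band} and \ref{homotopy}.

Let $E$ be a solid torus. Given $\nu$, there is a slope $a\not\equiv\nu$ with $E(a)=S^3$, and it extends to a basis with $a+b\equiv\nu$. So $M_\nu(E)$ is a surgery on a null-homotopic circle in $S^1\times S^3$, which is standard.
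\end{proof}

To find trivial pairs we use surfaces of genus two. Let $N$ be a $3$-manifold whose boundary $\Sigma$ is connected of genus two, and let $x\in H_1(\Sigma)$ be primitive. Let $H$ be any handlebody bounded by $\Sigma$ in which $x$ is null-homologous. Intersection with $x$ gives an epimorphism $H_1(H)\to\Z$. By Nielsen's theorem, each primitive vector of $\Z^2$ is the image of exactly one conjugacy class of primitive elements of the free group of rank two (see \cite{oz}). So the kernel determines a primitive loop $\gamma_H\subset H$, up to homotopy and orientation.

\begin{Prop}\label{genus2}
The equivalence class of $(N\cup H,\gamma_H)$ depends only on $N$ and $x$.
\end{Prop}

\begin{proof}
We use the surgery argument behind the complex of cycles (cf.\ \cite{bbm}). Let $z\subset\Sigma$ be an embedded oriented $1$-manifold representing $x$. Say that $H$ is {\it adapted} to $z$ if every component of $z$ bounds a disk in $H$. Any family of disjoint curves bounds disks in some handlebody, so adapted handlebodies exist. Conversely, every $H$ as above is adapted to some $z$.

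We claim that handlebodies adapted to the same $z$ give equivalent pairs. If the components of $z$ span a subgroup of rank two in $H_1(\Sigma)$, they determine $H$. Otherwise, as the genus is two, all nonseparating components are parallel to one curve $w$, and $x=\pm[w]$. Cutting $H$ along a disk bounded by $w$ gives a solid torus, whose core represents $\gamma_H$. The exterior of this core is $N$ with a $2$-handle attached along $w$. It does not depend on $H$, so the pairs differ by a Dehn surgery.

Any two choices of $z$ cobound an embedded oriented surface in $\Sigma\times[0,1]$. Make its height function Morse. Consecutive regular levels differ by a birth, a death or an oriented saddle, so they can be isotoped to be disjoint. A handlebody adapted to their union is adapted to both.
\end{proof}

\begin{Thm}\label{main}
Suppose $\gamma$ normally generates $\pi_1(Y)$. In each of the following cases $(Y,\gamma)$ is trivial, and hence $M(Y,\gamma)$ is standard for both framings.
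\begin{itemize}
\item[(a)] $\gamma$ is homotopic to a knot of tunnel number at most one.
\item[(b)] $Y$ is any Dehn surgery on a knot $K$ in a lens space (for instance $S^3$), with core $\kappa$, and $\gamma\simeq\kappa^e$, where $e$ divides the intersection number of the surgery slope with the meridian of $K$. In particular $\gamma$ may be the meridian of $K$, or $\kappa$ itself.
\item[(c)] $Y$ is Seifert fibered over $S^2$ with at most three exceptional fibers, and $\gamma$ is homotopic to a power of a fiber.
\item[(d)] $\pi_1(Y)$ is virtually solvable, for instance finite.
\end{itemize}
\end{Thm}

\begin{proof}
(a) The hypothesis says that $\gamma$ represents a primitive element of $\pi_1(H)$, for some genus two Heegaard splitting $Y=N\cup H$. Then $\gamma\simeq\gamma_H$ for a suitable $x$. Let $\beta_1,\beta_2$ bound a complete system of disks in $N$. The quotient of $\pi_1(Y)$ by $\gamma$ is $\Z/\langle x\cdot\beta_1,\,x\cdot\beta_2\rangle$, and it is trivial. So after disk slides we have $x\cdot\beta_1=1$ and $x\cdot\beta_2=0$.

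Let $\alpha$ be a curve which misses $\beta_2$ and meets $\beta_1$ once, positively. Then $x=\alpha+p\beta_1+q\beta_2$ for some $p,q$. Apply Dehn twists to $\alpha$ along $\beta_1$ and along a band sum of $\beta_1$ and $\beta_2$ disjoint from $\beta_1$. This produces a simple closed curve $w$ in the class $x$ which still meets $\beta_1$ once. Attaching a $2$-handle to $N$ along $w$ gives a solid torus. By Proposition \ref{genus2} the pair is trivial.

We note a special case. Let $L,L'$ be lens spaces, with cores $y,z$ of their Heegaard solid tori. The word $y^iz$ is primitive, so (a) covers the loops
\begin{equation}\label{sum}
g\,z\in\pi_1(L\#L'),\qquad g\in\pi_1(L).
\end{equation}
Taking $L'=S^3$, it covers every normal generator for a lens space.

\smallskip
(b) Let $E$ be the exterior of $K$ and $v$ its meridian, so that $E(v)$ is a lens space, and write $Y=E(a)$. The meridian is homotopic to $\kappa^{\pm a\cdot v}$ in $Y$, which explains the last sentence of (b). If $e=0$ then $v=\pm a$ and $Y$ is a lens space, so assume $e\neq0$. Since $e$ divides $a\cdot v$, we can write
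$$v=ja+eu,\qquad u\in H_1(\partial E),\quad \gcd(j,e)=1.$$

Let $N=E\,\natural\,(S^1\times D^2)$, so that $\partial N=\partial E\,\#\,T^2$. Put $d=\partial D^2$ and $d^*=S^1\times pt$ in $T^2$. For slopes $s$ on $\partial E$ and $y$ on $T^2$, let $H(s,y)$ be the boundary sum of two solid tori with these meridians. Then $N\cup H(s,y)=E(s)\#L_y$, where $L_y$ is a lens space.

Take the primitive class $x=ja+ed^*$ and $H=H(a,d^*)$. Then $N\cup H=Y$, the group $\pi_1(H)$ is free on $\kappa$ and $d$, and $\gamma_H$ has exponent sum $\pm e$ in $\kappa$. Since $d$ bounds a disk in $N$, we have $\gamma_H\simeq\gamma^{\pm1}$ in $Y$.

Now slide one foot of the $1$-handle of $N$ around a loop in $\partial E$ in the class $u$. Modulo $d$, this diffeomorphism of $N$ fixes $H_1(\partial E)$ and sends $d^*$ to $d^*+u$. So it sends $x$ to
$$x'=v+ed^*+nd=v+ry,$$
for some integers $n,r$ and some primitive $y\in H_1(T^2)$. Apply Proposition \ref{genus2} to $x'$, with the handlebody $H(v,y)$. It shows that $(Y,\gamma)$ is equivalent to $(E(v)\#L_y,\,K^{\pm r}z)$, where $z$ is a core of $L_y$. This pair has the form \eqref{sum}.

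\smallskip
(c) If there are fewer than three exceptional fibers, $Y$ is a lens space. Otherwise, as a regular fiber is a power of an exceptional one, we may take $\gamma\simeq\kappa^e$ with $\kappa$ exceptional. Let $r$ be its order, and $p,q$ the other two orders. The quotient of $\pi_1(Y)$ by $\gamma$ maps onto the triangle group of type $(\gcd(e,r),p,q)$. Hence $\gcd(e,r)=1$.

Let $E$ be the exterior of $\kappa$, with meridian $a$ and fiber slope $f$, so that $a\cdot f=\pm r$. Choose $v$ with $v\cdot f=1$. Adding multiples of $f$ to $v$ changes $a\cdot v$ by multiples of $r$, so we can arrange that $e$ divides $a\cdot v$. The filling $E(v)$ has only two exceptional fibers, so it is a lens space. Now apply (b).

\smallskip
(d) By geometrization, $Y$ is $S^1\times S^2$ or $\mathbb{RP}^3\#\mathbb{RP}^3$, or it is spherical, Euclidean, Nil or Sol (see \cite[\S1.11]{afw}). Lens spaces are already done. Since $H_1(Y)$ is cyclic, $\mathbb{RP}^3\#\mathbb{RP}^3$ does not occur.

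The remaining spherical manifolds fiber over $S^2$ with three cone points, and the orbifold group is a finite group of rotations. A Euclidean or Nil manifold fibers over a Euclidean orbifold without reflectors. The only such orbifold whose group has cyclic abelianization is $S^2(2,3,6)$, and a translation does not normally generate that group. So in all these cases the image of $\gamma$ in the orbifold group is a rotation, and is conjugate into the group of a cone point. Then $\gamma$ is conjugate to a power of an exceptional fiber, and (c) applies.

A Sol manifold which is not a torus bundle has a group mapping onto $\Z/2*\Z/2$, so it does not occur. For a torus bundle with monodromy $\varphi$, the group $H_1(Y)$ is cyclic only if $\varphi-1$ is invertible on $\Z^2$. Being hyperbolic, $\varphi$ then has trace $3$, and $Y$ is $0$-surgery on the figure-eight knot. As $\varphi-1$ is invertible, all elements of $\Z^2\rtimes_\varphi\Z$ over a given generator of $\Z$ are conjugate. So $\gamma$ is the meridian up to orientation, and (b) applies.
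\end{proof}

\begin{Rm}
In (a) it is enough to assume that $\gamma$ generates $H_1(Y)$, because the quotient of $\pi_1(Y)$ by $\gamma$ is cyclic. Thus every $Y$ of Heegaard genus two with cyclic first homology has standard Scharlemann manifolds.
\end{Rm}

\begin{Rm}\label{rest}
We do not know whether $M(Y,\gamma)$ is standard for every $Y$ and every normal generator $\gamma$. By Theorem \ref{inv} it would suffice to show that every such pair is trivial. However, both of our operations preserve the $3$-deformation type of $(Y-B^3)\cup_\gamma e^2$: a homotopy changes the attaching map of $e^2$ by a homotopy, and a Dehn surgery amounts to sliding $2$-cells over one another. So this would prove the generalized Andrews--Curtis conjecture for all of these complexes.
\end{Rm}

\end{document}
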